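\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{{\rm id}}
\newcommand{\Spec}{{\rm Spec}}

\begin{document}

\title{The edge Laplacian of a graph by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{graph theory, edge Laplacian, noncommutative geometry, Jordan form}

\begin{abstract} We give a short proof of Majid's theorem on the canonical edge Laplacian of a connected graph. The spectrum, triangularisability and the sufficient condition for diagonalisability all come from one rank--nullity count on two consecutive linear maps. No block matrix is constructed and no eigenvector equation is solved. The same count gives the Jordan form. As a result, Majid's sufficient condition is seen to be necessary for regular graphs, but not for a certain tree on five vertices.
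\end{abstract}
\maketitle

\section{Introduction}

A 1-form on a graph is a linear combination of its arrows, each edge supplying one arrow in either direction. In \cite{Ma}, Majid equipped the space $\Omega^1$ of 1-forms with a canonical metric and connection and obtained from them a Laplace-Beltrami operator $\Delta$, the {\em canonical edge Laplacian}. His main result \cite[Theorem~4.9]{Ma} says that, for a connected graph, the spectrum of $\Delta$ consists of the spectrum of $2L$, where $L$ is the Laplacian on vertices, together with $\deg(x)-1$ copies of $\deg(x)$ for each vertex $x$. It also says that $\Delta$ is triangularisable over $\R$, with positive eigenvalues except for a simple zero, and is diagonalisable if the two parts of the spectrum do not meet. We recall the operator in Section~2 and refer to \cite{BegMa} for the wider theory.

The only earlier proof known to us is the original one, which is already elementary. It deletes a chosen arrow at every vertex to build a new basis of $\Omega^1$, finds the block triangular matrix of $\Delta$ in this basis and reads off the characteristic polynomial. Diagonalisability then takes a second argument, in which each remaining arrow is corrected to an eigenvector by solving an inhomogeneous linear system.

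Our proof, in Section~3.1, replaces both arguments by one observation. Suppose that the graph has $n$ vertices and that $\lambda$ occurs $a$ times in the first part of the claimed spectrum and $b$ times in the second. Then two successive applications of $\Delta-\lambda$ run through evident subspaces of dimensions
\[ n+b\ \longrightarrow\ n\ \longrightarrow\ n-a.\]
Hence $\Delta-\lambda$ has nullity at least $\max(a,b)$ and its square has nullity at least $a+b$. The numbers $a+b$ already add up to $\dim\Omega^1$, which gives the spectrum, while disjointness says exactly that $\max(a,b)=a+b$, which gives diagonalisability. The tools are rank--nullity, the independence of generalised eigenspaces and the diagonalisability of a real symmetric matrix.

The two identities (\ref{arrow}) and (\ref{vertex}) from which we start are Majid's, and we rederive them. He also counts eigenvectors, one character at a time, for Abelian Cayley graphs \cite[Proposition~4.12]{Ma}, which can be seen as a precursor of our first nullity bound. More broadly, it is standard to study operators on arrows by lifting functions from the vertices. See \cite{GloKem,HLR} for this method applied to the non-backtracking matrix and its Jordan form.

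Section~3.2 contains consequences that are not needed for the theorem. Proposition~\ref{jordan} makes the count exact and so finds the Jordan form of $\Delta$. Whether disjointness is necessary for diagonalisability was left open in \cite[Section~4.3]{Ma}. Corollary~\ref{regular} shows that it is necessary for regular graphs and Example~\ref{fork} that it is not in general.

\section{General framework}

This section fixes notation and contains no new results.

\subsection{} Throughout, the graph is finite, simple and connected, with vertex set $V$ of size $n\ge 2$ (a single vertex has no nonzero 1-forms). We write $x\to y$ when $x,y$ are adjacent. Let $k$ be a field and $A=k(V)$ the algebra of functions on $V$, with its basis of delta-functions $\delta_x$. The graph Laplacian is
\[ L\delta_x=\deg(x)\delta_x-\sum_{y:x\to y}\delta_y.\]
The $A$-bimodule $\Omega^1$ has a basis $\{\omega_{x\to y}\}$ over $k$, so that $\dim\Omega^1=\sum_x\deg(x)$, and we set
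\[ f\omega_{x\to y}=f(x)\omega_{x\to y},\quad \omega_{x\to y}f=f(y)\omega_{x\to y},\quad \theta=\sum_{x\to y}\omega_{x\to y}.\]
Thus $\delta_x\theta$ is the sum of the arrows leaving $x$. Every vertex has such an arrow, so $f\mapsto f\theta$ is injective. We denote its image by $A\theta$.

The canonical edge Laplacian is the linear operator on $\Omega^1$ given by
\begin{equation}\label{arrow} \Delta\omega_{x\to y}=\deg(x)\omega_{x\to y}+(\delta_x-2\delta_y)\theta.\end{equation}
Summing over the neighbours $y$ of $x$ gives $\Delta(\delta_x\theta)=(2L\delta_x)\theta$, that is,
\begin{equation}\label{vertex} \Delta(f\theta)=(2Lf)\theta,\quad\forall f\in A.\end{equation}

\subsection{} For completeness we check that (\ref{arrow}) agrees with the geometric definition $\Delta=((\ ,\ )\tens\id)\nabla\nabla$ in \cite{Ma}. Tensor products here are over $A$. The inverse metric has $(\omega_{x\to y},\omega_{y\to x})=\delta_x$ and vanishes on all other pairs of arrows. The canonical connection is $\nabla\omega=\theta\tens\omega-\omega\tens\theta$, extended to 2-tensors by $\nabla(\omega\tens\eta)=\nabla\omega\tens\eta+\omega\tens\nabla\eta$. In both degrees this is the commutator with $\theta$ in the tensor algebra. Expanding the double commutator and contracting the first two factors gives
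\[ \Delta\omega=(\theta,\theta)\omega-2(\theta,\omega)\theta+(\omega,\theta)\theta.\]
This is (\ref{arrow}), since $(\theta,\theta)=\deg$, $(\theta,\omega_{x\to y})=\delta_y$ and $(\omega_{x\to y},\theta)=\delta_x$.

\section{Spectrum of the canonical edge Laplacian}

We now prove the theorem from (\ref{arrow}) and (\ref{vertex}), and then see what else the proof provides.

\subsection{The dimension count}

Spectra are listed with algebraic multiplicity. In particular, a vertex of degree 1 contributes nothing to the second part below.

\begin{theorem}[{Majid \cite[Theorem~4.9]{Ma}}]\label{main} Let $\Delta$ be the canonical edge Laplacian of a connected graph.
\begin{enumerate}
\item $\Spec(\Delta)=2\,\Spec(L)\cup\{\deg(x)\ \text{repeated}\ \deg(x)-1\ \text{times}\ |\ x\in V\}$.
\item Over $\R$, $\Delta$ is triangularisable, $0$ is a simple eigenvalue with eigenvector $\theta$, and all other eigenvalues are strictly positive.
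\item Over $\R$, $\Delta$ is diagonalisable if the two parts in (1) are disjoint.
\end{enumerate}
\end{theorem}
\begin{proof} Take $k=\R$ to begin with, and for $\lambda\in\R$ let
\[ a_\lambda=\dim\ker(2L-\lambda),\qquad b_\lambda=\sum_{x:\,\deg(x)=\lambda}(\deg(x)-1).\]
As $L$ is symmetric, these are the multiplicities of $\lambda$ in the two parts of (1), and
\[ \sum_\lambda(a_\lambda+b_\lambda)=n+\sum_x(\deg(x)-1)=\dim\Omega^1.\]
Let $U_\lambda$ be spanned by $A\theta$ and the arrows $\omega_{x\to y}$ with $\deg(x)=\lambda$. A vertex $x$ contributes $\deg(x)$ dimensions to $U_\lambda$ if its degree is $\lambda$, and the one dimension $\R\delta_x\theta$ otherwise. By (\ref{arrow}) and (\ref{vertex}) we have maps
\begin{equation}\label{chain} U_\lambda\ \xrightarrow{\ \Delta-\lambda\ }\ A\theta\ \xrightarrow{\ \Delta-\lambda\ }\ \big((2L-\lambda)A\big)\theta\end{equation}
between spaces of dimensions $n+b_\lambda$, $n$ and $n-a_\lambda$. Rank--nullity for each map and for their composite gives
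\begin{equation}\label{count} \dim\ker(\Delta-\lambda)\ge\max(a_\lambda,b_\lambda),\qquad \dim\ker(\Delta-\lambda)^2\ge a_\lambda+b_\lambda.\end{equation}

(1) The spaces $\ker(\Delta-\lambda)^2$ for distinct $\lambda$ are independent, and the lower bounds for their dimensions add up to $\dim\Omega^1$. Hence
\begin{equation}\label{decomp} \Omega^1=\bigoplus_\lambda\ker(\Delta-\lambda)^2,\qquad \dim\ker(\Delta-\lambda)^2=a_\lambda+b_\lambda,\end{equation}
which proves (1) over $\R$. Since $\Delta$ and $L$ are given by integer matrices, the resulting formula for the characteristic polynomial holds in $\Z[t]$ and so over every field.

(2) On each summand of (\ref{decomp}), $\Delta$ is a real scalar plus a nilpotent, hence triangularisable. The degrees are positive, and
\[ \sum_x f(x)(2Lf)(x)=\sum_{x\to y}(f(x)-f(y))^2\]
is positive unless $f$ is constant, by connectedness. So the only non-positive entry in (1) is a single $0$, and $\Delta\theta=0$ by (\ref{vertex}).

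(3) Disjointness means that $\max(a_\lambda,b_\lambda)=a_\lambda+b_\lambda$ for all $\lambda$, so by (\ref{count}) the eigenspaces already fill $\Omega^1$.
\end{proof}

\subsection{Jordan form and examples}

We continue over $\R$. To make the first bound in (\ref{count}) exact we only need the rank of the first map in (\ref{chain}). Let
\[ K_\lambda=\{f\in\ker(2L-\lambda)\ |\ f(x)=2f(y)\ \text{for all}\ x\to y\ \text{with}\ \deg(x)=\lambda\}.\]

\begin{proposition}\label{jordan} The Jordan blocks of $\Delta$ have size at most 2, and there are $a_\lambda-\dim K_\lambda$ blocks of size 2 with eigenvalue $\lambda$. Hence $\Delta$ is diagonalisable iff $K_\lambda=\ker(2L-\lambda)$ for every vertex degree $\lambda$.
\end{proposition}
\begin{proof} The bound on the size follows from (\ref{decomp}). The kernel of the composite (\ref{chain}) has dimension at least $a_\lambda+b_\lambda$, so it is all of $\ker(\Delta-\lambda)^2$. In particular $\ker(\Delta-\lambda)\subseteq U_\lambda$. By (\ref{arrow}) and (\ref{vertex}), $(\Delta-\lambda)U_\lambda=S\theta$ where
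\[ S=(2L-\lambda)A+{\rm span}\{\delta_x-2\delta_y\ |\ x\to y,\ \deg(x)=\lambda\}.\]
Since $L$ is symmetric, $S^\perp=K_\lambda$ for the standard inner product on $A$. The number of blocks with eigenvalue $\lambda$ is therefore
\[ \dim\ker(\Delta-\lambda)=(n+b_\lambda)-(n-\dim K_\lambda)=b_\lambda+\dim K_\lambda.\]
Their sizes add up to $a_\lambda+b_\lambda$, so $a_\lambda-\dim K_\lambda$ of them have size 2. If $\lambda$ is not a vertex degree then $K_\lambda=\ker(2L-\lambda)$ by definition.
\end{proof}

\begin{corollary}\label{regular} {\ }
\begin{enumerate}
\item If $\lambda$ is an odd integer then $a_\lambda=0$. In particular, $\Delta$ is diagonalisable when all degrees are odd.
\item On a $d$-regular graph $\Delta$ has exactly $a_d$ Jordan blocks of size 2, and it is diagonalisable iff the two parts of its spectrum are disjoint.
\end{enumerate}
\end{corollary}
\begin{proof} (1) The integer matrix $2L-\lambda$ is the identity modulo 2, so its determinant is nonzero. Now apply Theorem~\ref{main}(3). (2) If $f\in K_d$ then $f(x)=2f(y)=4f(x)$ for every $x\to y$, so $K_d=0$ and Proposition~\ref{jordan} gives the number of blocks. If the two parts meet then they meet at $d$, so $a_d>0$ and $\Delta$ is not diagonalisable. The converse is Theorem~\ref{main}(3).
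\end{proof}

\begin{example} On the $m$-gon, $m\ge 3$, the eigenvalues of $2L$ are $4-4\cos(2\pi p/m)$ for $0\le p<m$. The value $2$ occurs when $p/m$ is $1/6$ or $5/6$. Hence $\Delta$ has exactly two Jordan blocks of size 2 if $6$ divides $m$ and is diagonalisable otherwise. This accounts for the cases $m=6,12,18$ noted in \cite{Ma}.
\end{example}

Without regularity the two parts can meet and produce no block of size 2.

\begin{example}\label{fork} Consider the tree with vertices $1,\dots,5$ and edges
\[ \{1,3\},\quad\{2,3\},\quad\{3,4\},\quad\{4,5\}.\]
Its only even degree is $\deg(4)=2$, so by Corollary~\ref{regular}(1) we need only examine $\lambda=2$. The equation $Lf=f$ at the vertices $1,5,4,3$ in turn gives $f(3)=0$, $f(4)=0$, $f(5)=0$ and $f(1)+f(2)=0$. Thus $\ker(2L-2)$ is spanned by $\delta_1-\delta_2$, the familiar eigenvector of two leaves with a common neighbour (cf.\ \cite{Far}). So $a_2=b_2=1$ and the two parts of the spectrum meet. However, $\delta_1-\delta_2$ vanishes at $4$ and at its neighbours, so it lies in $K_2$ and $\Delta$ is diagonalisable. As a check, (\ref{arrow}) shows directly that
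\[ 2\omega_{i\to 3}-2\omega_{4\to 3}-\omega_{5\to 4},\quad i=1,2\]
are two independent eigenvectors with eigenvalue $2$.
\end{example}

Our count relies on the fact that every arrow is an eigenvector of $\Delta$ modulo $A\theta$. This need not hold for the edge Laplacians of the more general connections in \cite[Section~4.2]{Ma}, and it would be interesting to know which of these admit a longer chain in place of (\ref{chain}).

\end{document}
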